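\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fH}{\mathfrak{H}}

\begin{document}

\title[Cubic $L$-functions and Euclid's Algorithm]{Expected Values of Cubic Dirichlet $L$-functions by Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of David and Meisner on the expected value of cubic Dirichlet $L$-functions over $\F_q[T]$ at any $s\in(0,1)$, including the transition at $s=\frac13$. The error terms are uniform in $q$, never larger than theirs, and smaller for $s=\frac13$ and $s>\frac7{12}$. The proof needs only cubic reciprocity and orthogonality of characters. It also gives the predicted transition at $s=\frac1\ell$ for characters of any order $\ell\geq3$.
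\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and Main Result}

Fix a prime power $q\equiv1\bmod 6$. We write $\cM$ for the monic polynomials of $\F_q[T]$, $\cM_n$ for those of degree $n$, and $\cH(n)$ for the square-free elements of $\cM_n$. The letter $P$ stands for a monic prime, $|f|=q^{\deg f}$, and $\zeta_q(s)=(1-q^{1-s})^{-1}$. Each $F\in\cM$ has a cubic residue symbol $\chi_F=\left(\frac{\cdot}{F}\right)_3$, with $L$-function
$$L(s,\chi_F)=\sum_{f\in\cM}\frac{\chi_F(f)}{|f|^s}.$$

First moments of cubic $L$-functions at $s=\frac12$ were found by Luo \cite{Luo} and by Baier and Young \cite{BY} over number fields, and by David, Florea and Lal\'in \cite{DFL} over $\F_q[T]$. David and Meisner \cite{DM} treated every $0<s<1$ for the family
$$\fH(3g)=\{\chi_F : F\in\cH(3g+1)\}$$
of characters of genus $3g$. Put
$$M_q(s)=\zeta_q(3s)\prod_P\left(1-\frac1{|P|^{3s}(|P|+1)}\right),\qquad C_q=\prod_P\left(1-\frac1{|P|(|P|+1)}\right).$$
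Their main result \cite[Theorem 1.1]{DM} says that, for $s\neq\frac13$ and $\epsilon>0$, and uniformly in $q$,
\begin{multline}\label{DM1}
\frac1{|\fH(3g)|}\sum_{\chi\in\fH(3g)}L(s,\chi)=M_q(s)\\
+O\left(q^{\frac3{10}(1-6s+\epsilon)g}+q^{-\frac15(1+9s-15\epsilon)g+2-2s}+q^{(1-3s)g}E_s(g)\right).
\end{multline}
Here $E_s(g)$ is $1$, $g^2$ or $gq^{\frac65(3s-2)g}$ according as $s<\frac23$, $s=\frac23$ or $s>\frac23$. It also says that, for $g\geq2$ and with an absolute implied constant,
\begin{equation}\label{DM2}
\frac1{|\fH(3g)|}\sum_{\chi\in\fH(3g)}L(\tfrac13,\chi)=C_q(g+B_q)+O(1),
\end{equation}
where
$$B_q=\frac23-\frac1{q-1}+\sum_P\frac{\deg P}{|P|^2+|P|-1}+\sum_P\frac{(|P|+2)\deg P}{|P|^3+2|P|^2-1}.$$

The proof in \cite{DM} starts from the approximate functional equation. The principal sum is estimated with the Riemann Hypothesis for curves. The dual sum needs the analytic continuation, a convexity bound and the exact residues of Dirichlet series of cubic Gauss sums. These come from Kubota's metaplectic Eisenstein series \cite{Ku}, through \cite{Hof,Pat,DFL}. Two large terms, one from each sum, are then found to cancel.

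Later work relies on the same theory. Hamdar \cite{Ham} followed this plan over $\mathbb{Q}(\sqrt{-3})$, where he also obtained a secondary term. At the central point, Hong \cite{Hong} and Diaconu, Ion, Pa\c{s}ol and Popa \cite{DIPP} use multiple Dirichlet series in place of the approximate functional equation, with Kubota's series still an essential input.

We prove the following sharper statement with no functional equation, Riemann Hypothesis, Gauss sum, automorphic form or contour integral.

\begin{thm}\label{MainThm}
Let $q\equiv1\bmod6$ be a prime power and $g\geq1$. For $0<s<1$ with $s\neq\frac13$,
$$\frac1{|\fH(3g)|}\sum_{\chi\in\fH(3g)}L(s,\chi)=M_q(s)+O_s\left(q^{(1-3s)g}E^*_s(g)\right),$$
where
$$E_s^*(g)=\begin{cases}1&s<\frac23\\ g^2&s=\frac23\\ gq^{(3s-2)g}&s>\frac23.\end{cases}$$
At the transition point,
$$\frac1{|\fH(3g)|}\sum_{\chi\in\fH(3g)}L(\tfrac13,\chi)=C_q(g+1)+O\left(q^{-1/3}\right).$$
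The implied constants do not depend on $q$ or $g$. In particular, \eqref{DM1} and \eqref{DM2} hold.
\end{thm}

\begin{rem}
Since $M_q(s)$ has a pole at $s=\frac13$, the constant in \eqref{DM1} cannot stay bounded near that point. We obtain \eqref{DM1} with a constant depending only on a lower bound for $|s-\frac13|$.
\end{rem}

\begin{rem}
As $q\to\infty$, the expected value at $s=\frac13$ tends to exactly $g+1$. This is the value of the weighted matrix integral in \cite[Section 5.2]{DM}, where the two were shown to agree up to $O(1)$.
\end{rem}

Our method is to average each coefficient of the polynomial $L(s,\chi_F)$ separately. Removing the square-free condition by M\"obius inversion leads to the sums
\begin{equation}\label{def-S}
S_a(m,n):=\sum_{F\in\cM_m}\sum_{f\in\cM_n}\chi_F(f)\chi_a^2(f).
\end{equation}
If $n\leq m$ or $n\geq m+\deg a$, one of the variables runs over complete residue systems and the sum can be evaluated at once. These cases supply the whole main term. In the remaining range an upper bound is enough, and we show that
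$$|S_a(m,n)|\leq q^{\frac23(m+n)}|a|^{\frac13}.$$

To prove this we replace $\chi_a^2(f)$ by $\chi_a^2(uF+vf)$ and take the mean square over $u,v \bmod a$. One step of Euclid's algorithm relates the sums of total degree $t+1$ to those of total degree $t$ by a matrix of size $q+1$. For two values of $t$ out of three, its rows are orthogonal and its norm is $q^{1/2}$. For the third, its norm is $q$. The exponent $\frac23$ is the average of $\frac12$, $\frac12$ and $1$.

Several of these ingredients have a history. Sums such as \eqref{def-S} are, up to correction factors, coefficients of the double Dirichlet series of Friedberg, Hoffstein and Lieman \cite{FHL}, whose untwisted form over $\F_q(T)$ was computed by Chinta and Mohler \cite{CM}. The matrix is Paley's conference matrix \cite{Pal}, formed with a character of higher order as in \cite{DGS}. The mean square was suggested by the automorphic picture. It imitates the $L^2$-norm of an incomplete metaplectic Eisenstein series on a quotient of the Bruhat--Tits tree \cite{Ku,Serre}, and the pattern of norms reflects the structure of Iwahori--Hecke algebras of covering groups \cite{Sav}. No result from these works is used below.

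\subsection{Characters of Higher Order}

For characters of order $\ell$, a transition at $s=\frac1\ell$ is predicted in \cite{FHL,DM}; see also \cite[Conjecture 1.1]{Ham}. The method of \cite{DM} does not reach $\ell>3$, because the residues it requires are unknown. Our proof does not meet them, and it gives the following.

\begin{thm}\label{EllThm}
Let $\ell\geq3$, let $q\equiv1\bmod{2\ell}$ be a prime power, and let $\chi_F$ now be the $\ell$-th power residue symbol. For $d\geq2$ with $\ell\nmid d$,
$$\frac1{|\cH(d)|}\sum_{F\in\cH(d)}L(\tfrac1\ell,\chi_F)=C_q\left(\left\lfloor\frac d\ell\right\rfloor+1\right)+O_\ell\left(q^{-1/\ell}\right).$$
For fixed $q$ and $\frac1\ell<s<1$, the average of $L(s,\chi_F)$ over $\cH(d)$ tends to
$$\zeta_q(\ell s)\prod_P\left(1-\frac1{|P|^{\ell s}(|P|+1)}\right)$$
as $d\to\infty$ with $\ell\nmid d$.
\end{thm}

\subsection{Structure of the paper}

Section \ref{background} lists the facts we need about residue symbols, and splits each averaged coefficient into a complete and an incomplete sum. The first is evaluated in Section \ref{section-complete} and the second is bounded in Section \ref{section-incomplete}. Both theorems are deduced in Section \ref{proof-thms}.

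\section{Background on $L$-functions}\label{background}

\subsection{The Cubic Residue Symbol}

Identify the cube roots of unity in $\F_q$ with those in $\mathbb{C}$, and set $\chi_3(c)=c^{(q-1)/3}$ for $c\in\F_q^*$. The congruence $\chi_P(f)\equiv f^{(|P|-1)/3}\bmod P$ defines a Dirichlet character modulo $P$ of order $3$. For $F=\prod P^{e_P}\in\cM$ we set $\chi_F=\prod\chi_P^{e_P}$. This is a Dirichlet character modulo $F$, and it is principal exactly when $F$ is a cube. By convention $\chi_1(f)=1$ for every $f$, including $f=0$, and $\deg0=-\infty$.

Since $(q-1)/3$ is even, the reciprocity law and its supplement \cite[Chapter 3]{Rosen} read
\begin{equation}\label{recip}
\chi_F(f)=\chi_f(F),\qquad \chi_F(c)=\chi_3(c)^{\deg F}\qquad(F,f\in\cM,\ c\in\F_q^*).
\end{equation}
If $n\geq\deg h$, then $\cM_n$ covers each residue class modulo $h$ exactly $q^n/|h|$ times. So for a character $\chi$ modulo $h$, with $\phi$ denoting Euler's function,
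\begin{equation}\label{orth}
\sum_{f\in\cM_n}\chi(f)=\begin{cases}q^n\phi(h)/|h|&\chi\text{ principal}\\0&\text{otherwise}\end{cases}\qquad(n\geq\deg h).
\end{equation}
We also recall that $|\cH(d)|=q^d/\zeta_q(2)=q^d-q^{d-1}$ for $d\geq2$ \cite[Chapter 2]{Rosen}.

\subsection{Complete and Incomplete Terms}

Let $d=3g+1$. For $F\in\cM_d$ the character $\chi_F$ is not principal, because $3\nmid d$. Hence \eqref{orth} gives
\begin{equation}\label{Lpoly}
L(s,\chi_F)=\sum_{n=0}^{d-1}q^{-ns}\sum_{f\in\cM_n}\chi_F(f).
\end{equation}
For $0\leq n<d$ we put $k=d-n$. The identity $\mu^2(F)=\sum_{a^2\mid F}\mu(a)$ yields
\begin{equation}\label{split}
\sum_{F\in\cH(d)}\sum_{f\in\cM_n}\chi_F(f)=\sum_{\substack{a\in\cM\\ \deg a\leq d/2}}\mu(a)S_a(d-2\deg a,n)=\cC(n)+\cI(n).
\end{equation}
Here the \emph{incomplete sum} $\cI(n)$ consists of the terms with $k/2<\deg a<k$, and the \emph{complete sum} $\cC(n)$ consists of all the others.

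\section{The Complete Sum}\label{section-complete}

The main term will be expressed through
$$\beta_j:=\sum_{h\in\cM_j}\prod_{P\mid h}\left(1+\frac1{|P|}\right)^{-1},$$
where $\beta_j=0$ if $j$ is not an integer.

\begin{prop}\label{CompProp}
For $0\leq n<d$ and $k=d-n$, we have
$$\Big|\cC(n)-|\cH(d)|\,\beta_{n/3}\Big|\leq q^{d+n/3-k/2}.$$
\end{prop}

\begin{proof}
Write $m=d-2\deg a$. Suppose first that $\deg a\geq k$. For $F\in\cM_m$, the character $\chi_F\chi_a^2=\chi_{a^2F}$ is not principal, since $a^2F$ has degree $d$. It is defined modulo $aF$, and $\deg(aF)=d-\deg a\leq n$. So $S_a(m,n)=0$ by \eqref{orth}.

Suppose next that $\deg a\leq k/2$, so that $m\geq n$. We replace $\chi_F(f)$ by $\chi_f(F)$ and sum over $F$ using \eqref{orth}. Only the cubes $f=h^3$ survive. Thus $\cC(n)=0$ if $3\nmid n$, and otherwise
$$\cC(n)=q^d\sum_{h\in\cM_{n/3}}\frac{\phi(h)}{|h|}\sum_{\substack{\deg a\leq k/2\\(a,h)=1}}\frac{\mu(a)}{|a|^2}.$$
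Dropping the condition $\deg a\leq k/2$ changes the inner sum by at most $\sum_{i>k/2}q^{-i}\leq q^{-k/2}$. The inner sum then equals $\zeta_q(2)^{-1}\prod_{P\mid h}(1-|P|^{-2})^{-1}$, and the whole expression equals $|\cH(d)|\,\beta_{n/3}$.
\end{proof}

\section{The Incomplete Sum}\label{section-incomplete}

\subsection{Contribution of the Incomplete Sum}

Our goal in this section is the following estimate.

\begin{prop}\label{IncProp}
Let $a\in\cH(\alpha)$ and $0\leq m<n<m+\alpha$. Then
\begin{equation}\label{key}
|S_a(m,n)|\leq q^{\frac23(m+n)+\frac13\alpha}.
\end{equation}
Consequently, for $0\leq n<d$ and $k=d-n$,
\begin{equation}\label{Ibound}
|\cI(n)|\leq(k-1)\,q^{d+(n-k)/3}.
\end{equation}
\end{prop}

Fix $a\in\cH(\alpha)$ and write $\psi=\chi_a^2$. For any $m,n\geq0$ and any residues $u,v\bmod a$, define
$$X_{m,n}(u,v):=\sum_{F\in\cM_m}\ \sum_{\deg f<n}\chi_F(f)\psi(uF+vf).$$
Here $f$ runs over all $q^n$ polynomials of degree less than $n$, monic or not, including $0$. We will study the mean squares
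$$V(m,n):=\sum_{u,v\bmod a}|X_{m,n}(u,v)|^2,\qquad W_t:=\sum_{m+n=t}w(m,n)V(m,n),$$
with the weights
$$w(m,n):=\begin{cases}q^{m-n}&m<n\\ q^{n-m-1}&m\geq n.\end{cases}$$

\subsection{One Step of Euclid's Algorithm}

\begin{lem}\label{EuclidLem}
Let $m\geq n\geq0$ and $h=T^{m-n}$, and let $\theta$ be the character $\overline{\chi}_3^{\,m+n+2\alpha}$ of $\F_q^*$. Then
\begin{align}
X_{m,n}(u,v+bhu)&=X_{m,n}(u,v)\qquad(b\in\F_q),\label{E1}\\
X_{n,m+1}(v,u)&=\sum_{c\in\F_q}X_{n,m}(v+chu,u),\label{E2}\\
X_{m,n+1}(u,v)&=X_{m,n}(u,v)+\sum_{c\in\F_q^*}\theta(c)X_{n,m}(v+chu,u).\label{E3}
\end{align}
\end{lem}

\begin{proof}
If $\deg f<n$, the map $F\mapsto F+bhf$ permutes $\cM_m$. It also preserves $\chi_F(f)$. This is clear for $f=0$. If $f=cf_0$ with $c\in\F_q^*$ and $f_0$ monic, it holds because $\chi_F(f)=\chi_3(c)^m\chi_{f_0}(F)$ by \eqref{recip}. This substitution proves \eqref{E1}.

For $c\in\F_q$, the substitution $F=G+chf$ gives
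\begin{align*}
X_{n,m}(v+chu,u)&=\sum_{f\in\cM_n}\ \sum_{\deg G<m}\chi_f(G)\psi\big((v+chu)f+uG\big)\\
&=\sum_{f\in\cM_n}\ \sum_{\deg(F-cT^m)<m}\chi_f(F)\psi(uF+vf).
\end{align*}
Summing over $c$ proves \eqref{E2}. When $c\neq0$, write $F=cF_0$ with $F_0\in\cM_m$. By \eqref{recip},
$$\chi_f(cF_0)=\chi_3(c)^{m+n}\chi_{F_0}(f/c),\qquad\psi(ucF_0+vf)=\chi_3(c)^{2\alpha}\psi(uF_0+vf/c).$$
So $\theta(c)X_{n,m}(v+chu,u)$ is the part of $X_{m,n+1}(u,v)$ in which the inner variable has degree $n$ and leading coefficient $1/c$. This proves \eqref{E3}.
\end{proof}

\subsection{Bounding the Mean Square}

\begin{lem}\label{GrowthLem}
For $t\geq0$ we have $W_{t+1}\leq\lambda_tW_t$, where $\lambda_t=q^2$ if $3\mid t+2\alpha$, and $\lambda_t=q$ otherwise.
\end{lem}

\begin{proof}
Let $m\geq n\geq 0$ with $m+n=t$, and take $h$ and $\theta$ as in Lemma \ref{EuclidLem}. Given $u$ and $v$, define vectors $y,z$ indexed by $\F_q\cup\{\infty\}$ by
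\begin{align*}
y_\infty&=X_{m,n}(u,v),& y_c&=X_{n,m}(v+chu,u),\\
z_\infty&=X_{n,m+1}(v,u),& z_b&=X_{m,n+1}(u,v+bhu).
\end{align*}
Lemma \ref{EuclidLem}, with $v+bhu$ in place of $v$ in \eqref{E3}, says that
$$z_\infty=\sum_{c\in\F_q}y_c,\qquad z_b=y_\infty+\sum_{c\in\F_q\setminus\{b\}}\theta(c-b)y_c.$$
Thus $z=Qy$, where the matrix $Q$ has zeros on the diagonal and entries of modulus $1$ elsewhere. By Cauchy--Schwarz, $\|z\|^2\leq q^2\|y\|^2$.

If $3\nmid t+2\alpha$, then $\theta$ is nontrivial and the rows of $Q$ are orthogonal. Indeed $\sum_{c\neq b}\theta(c-b)=0$, and for $b\neq b'$,
$$1+\sum_{c\in\F_q\setminus\{b,b'\}}\theta\left(\frac{c-b}{c-b'}\right)=\sum_{r\in\F_q^*}\theta(r)=0,$$
since the fraction takes each value other than $0$ and $1$ once. Hence $\|z\|^2=q\|y\|^2$ in this case.

In both cases $\|z\|^2\leq\lambda_t\|y\|^2$. We sum this over $u$ and $v$. The maps sending $(u,v)$ to $(v,u)$, $(u,v+bhu)$ and $(v+chu,u)$ are bijections, so
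\begin{equation}\label{pair}
qV(m,n+1)+V(n,m+1)\leq\lambda_t\big(V(m,n)+qV(n,m)\big).
\end{equation}
If $m>n$, multiplying \eqref{pair} by $q^{n-m-1}$ gives each of its four terms $V(i,j)$ the coefficient $w(i,j)$. If $m=n$, then \eqref{pair} reads $V(m,m+1)\leq\lambda_tV(m,m)$, and we multiply by $w(m,m+1)=w(m,m)=q^{-1}$.

Now add these inequalities over all $m\geq n$ with $m+n=t$. The right side is $\lambda_tW_t$. The left side contains every term of $W_{t+1}$ except the one with $V(t+1,0)$. That term vanishes, because $\chi_F(0)=0$ for $F\neq1$.
\end{proof}

We start the recursion at $t=\alpha$, where only diagonal terms contribute.

\begin{lem}\label{DiagLem}
We have $W_\alpha\leq\phi(a)q^{2\alpha}/(q-1)$.
\end{lem}

\begin{proof}
Let $m+n=\alpha$. Opening the square,
$$V(m,n)=\sum_{(F_1,f_1),(F_2,f_2)}\chi_{F_1}(f_1)\overline{\chi_{F_2}(f_2)}\sum_{u,v\bmod a}\psi(uF_1+vf_1)\overline{\psi(uF_2+vf_2)},$$
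where $F_i\in\cM_m$, $\deg f_i<n$, and we may assume that $F_i$ and $f_i$ are coprime.

If the two pairs differ, then $F_1f_2-F_2f_1$ is nonzero and has degree less than $\alpha$. As $a$ is square-free, some prime $P\mid a$ does not divide it. The two linear forms in $u,v$ are then independent modulo $P$. By the Chinese Remainder Theorem, the sum over $u,v$ has the factor $\big|\sum_{r\bmod P}\chi_P^2(r)\big|^2=0$.

If the pairs are equal, then $uF_1+vf_1$ takes each value modulo $a$ exactly $q^\alpha$ times, and the sum over $u,v$ is $q^\alpha\phi(a)$. There are at most $q^\alpha$ such terms, so $V(m,n)\leq\phi(a)q^{2\alpha}$. Finally, the weights $w(m,n)$ with $m+n=\alpha$ are $q^{-1},q^{-2},\dots,q^{-\alpha-1}$ in some order, and their sum is less than $1/(q-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IncProp}]
Put $t=m+n$. If $t\leq\alpha$, then \eqref{key} follows from the trivial bound $q^t$. So let $t>\alpha$.

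For $F\in\cM_m$ and $h\in\cM_{n-m}$, the map $f\mapsto hF+f$ is a bijection from the polynomials of degree less than $n$ onto $\cM_n$, and it preserves $\chi_F(f)$. Therefore
$$X_{m,n}(vh,v)=\psi(v)S_a(m,n).$$
Let $h$ run over $\cM_{n-m}$ and $v$ over the units modulo $a$. Since $n-m<\alpha$, the resulting $q^{n-m}\phi(a)$ pairs $(vh,v)$ are distinct modulo $a$. Hence
\begin{equation}\label{extract}
\phi(a)|S_a(m,n)|^2\leq q^{m-n}V(m,n)\leq W_t.
\end{equation}
At most $(t-\alpha+2)/3$ of the numbers $\lambda_\alpha,\dots,\lambda_{t-1}$ equal $q^2$. So Lemmas \ref{GrowthLem} and \ref{DiagLem} give
$$W_t\leq\phi(a)\,q^{2\alpha+\frac43(t-\alpha)}\,\frac{q^{2/3}}{q-1}\leq\phi(a)\,q^{\frac43t+\frac23\alpha},$$
which proves \eqref{key}.

In $\cI(n)$ we have $m=d-2\alpha$, and the condition $k/2<\alpha<k$ is the same as $m<n<m+\alpha$. By \eqref{key}, each $a$ of degree $\alpha$ contributes at most $q^{\frac23(d+n)-\alpha}$ in absolute value. There are at most $q^\alpha$ such $a$, and at most $k-1$ values of $\alpha$. Since $\frac23(d+n)=d+\frac13(n-k)$, we obtain \eqref{Ibound}.
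\end{proof}

\section{Proof of Main Theorems}\label{proof-thms}

\subsection{Proof of Theorem \ref{MainThm}}

Insert Propositions \ref{CompProp} and \ref{IncProp} into \eqref{split}. As $|\cH(d)|\geq q^d/2$, we find for $0\leq n<d$ that
\begin{equation}\label{coeff}
\bigg|\frac1{|\cH(d)|}\sum_{F\in\cH(d)}\sum_{f\in\cM_n}\chi_F(f)-\beta_{n/3}\bigg|\leq2k\,q^{(n-k)/3}.
\end{equation}
We multiply by $q^{-ns}$ and sum over $n=3g-i$, for which $k=i+1$. By \eqref{Lpoly},
\begin{equation}\label{master}
\frac1{|\fH(3g)|}\sum_{\chi\in\fH(3g)}L(s,\chi)=\sum_{j=0}^g\beta_jq^{-3js}+O(R_s)
\end{equation}
with an absolute constant, where
$$R_s:=q^{(1-3s)g-\frac13}\sum_{i=0}^{3g}(i+1)q^{(s-\frac23)i}\ll_s q^{(1-3s)g-\frac13}E_s^*(g).$$
For $s\neq\frac23$ the last implied constant is $O\big((1-7^{-|s-2/3|})^{-2}\big)$, since $q\geq7$. For $s=\frac23$ it is absolute.

It remains to evaluate the sum over $j$. For $e\in\cM$ let $\nu(e)=\mu(e)\prod_{P\mid e}(|P|+1)^{-1}$. Then $|\nu(e)|\leq1/|e|$ and $\prod_{P\mid h}(1+1/|P|)^{-1}=\sum_{e\mid h}\nu(e)$. It follows that, for integers $j\geq0$,
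\begin{equation}\label{beta1}
q^{-j}\beta_j=\sum_{\deg e\leq j}\frac{\nu(e)}{|e|}=C_q+O(q^{-j-1}),
\end{equation}
and that, for $\sigma>1$,
\begin{equation}\label{beta2}
\sum_{j=0}^\infty\beta_jq^{-j\sigma}=\zeta_q(\sigma)\sum_{e\in\cM}\frac{\nu(e)}{|e|^\sigma}=\zeta_q(\sigma)\prod_P\left(1-\frac1{|P|^\sigma(|P|+1)}\right).
\end{equation}

For $s=\frac13$, \eqref{beta1} shows that the sum over $j$ in \eqref{master} is $C_q(g+1)+O(1/q)$. Since $R_{1/3}\ll q^{-1/3}$, the second formula of the theorem follows.

For $s\neq\frac13$, we claim that
$$\bigg|\sum_{j=0}^g\beta_jq^{-3js}-M_q(s)\bigg|\leq\frac{2q^{(1-3s)g}}{1-q^{-|1-3s|}}.$$
Note that $0\leq\beta_j\leq q^j$. If $s>\frac13$, then by \eqref{beta2} the left side is at most $\sum_{j>g}q^{(1-3s)j}$. If $0<s<\frac13$, we bound the two terms separately. The sum is at most $\sum_{j\leq g}q^{(1-3s)j}$, and $|M_q(s)|\leq(q^{1-3s}-1)^{-1}$ because the Euler product lies between $0$ and $1$. This proves the claim, and with it the first formula of the theorem.

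Finally we deduce the formulas of David and Meisner. Each prime sum in $B_q$ is at most $\sum_P2\deg P/|P|^2\ll1$, and $0<C_q<1$, so \eqref{DM2} holds. Since $E_s^*(g)\leq E_s(g)$, we get \eqref{DM1}, uniformly for $s$ away from $\frac13$ and $\frac23$. If $|s-\frac23|\leq\frac1{30}$, then both $1-3s$ and $-1$ are at most $\frac3{10}(1-6s)-\frac1{25}$, and so
$$R_s\ll g^2\big(q^{(1-3s)g}+q^{-g}\big)\ll q^{\frac3{10}(1-6s)g}$$
with absolute constants. Thus \eqref{DM1} is uniform near $s=\frac23$ as well. \qed

\subsection{Proof of Theorem \ref{EllThm}}

Replace $3$ by $\ell$ in the definitions of $\chi_3$ and $\chi_P$. Since $(q-1)/\ell$ is even, \eqref{recip} still holds \cite[Chapter 3]{Rosen}. Now $\chi_F$ is principal exactly when $F$ is an $\ell$-th power. As $\ell\nmid d$, formulas \eqref{Lpoly} and \eqref{split} are unchanged, and Proposition \ref{CompProp} holds with $n/\ell$ in place of $n/3$.

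The three lemmas of Section \ref{section-incomplete} use the order of the character in only two places. First, $\theta$ is now trivial exactly when $\ell\mid t+2\alpha$, so these are the $t$ with $\lambda_t=q^2$. Second, Lemma \ref{DiagLem} needs $\chi_P^2$ to be non-principal, which is true for $\ell\geq3$.

For $t=m+n>\alpha$, at most $(t-\alpha+\ell-1)/\ell$ of the numbers $\lambda_\alpha,\dots,\lambda_{t-1}$ equal $q^2$. Also $q^{1-1/\ell}\leq q-1$, because $(1-1/q)^\ell\geq1-\ell/q\geq1/q$. So \eqref{extract} gives
$$|S_a(m,n)|^2\leq q^{t+\alpha+(t-\alpha)/\ell}\qquad(m<n<m+\alpha).$$
For $t\leq\alpha$ this again follows from the trivial bound. Taking $t=d+n-2\alpha$ with $k/2<\alpha<k$, we see that the $a$ of degree $\alpha$ contribute to $\cI(n)$ at most
$$q^{\frac12(1+\frac1\ell)(d+n)+\frac12(1-\frac3\ell)\alpha}\leq q^{\frac12(1+\frac1\ell)(d+n)+\frac12(1-\frac3\ell)k}=q^{d+(n-k)/\ell}.$$
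Hence \eqref{coeff} holds with $\ell$ in place of $3$, and
$$\frac1{|\cH(d)|}\sum_{F\in\cH(d)}L(s,\chi_F)=\sum_{j=0}^{\lfloor d/\ell\rfloor}\beta_jq^{-\ell js}+O\bigg(\sum_{k=1}^dk\,q^{(d-2k)/\ell-(d-k)s}\bigg).$$
At $s=\frac1\ell$ the error is $O\big(\sum_{k\geq1}kq^{-k/\ell}\big)=O_\ell(q^{-1/\ell})$, and \eqref{beta1} gives the first assertion. For $s>\frac1\ell$, the exponent in the error is linear in $k$, so the error is $O\big(d^2(q^{(1/\ell-s)d}+q^{-d/\ell})\big)$. This tends to $0$, and \eqref{beta2} gives the second assertion. \qed

\end{document}
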